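# Optimally Streaming Greedy Parsing Without Path Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grathwohl, Henglein and Rasmussen showed that the greedy parse of a string of length $n$ under a regular expression of size $m$ can be emitted, each bit at the earliest possible moment, in time $O(2^{m\log m}+mn)$ on a unit-cost random-access machine. We give a short and complete proof of this theorem.

The original argument maintains a tree of competing partial parses. Here the parser follows a single path and resolves each choice by moving three nested sets of automaton states along the input, until two of them accept the same language. While the three languages differ, their differences prove that the parser must wait. Each decision narrows the gap between the outer two sets, which bounds the running time. As a by-product, the preprocessing term drops to $2^{O(m)}$.

## 1 Introduction

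A parser that runs on a stream should release each part of its answer as soon as that part is certain. This may happen well before the competing alternatives have failed. Take $(\mathtt{aaa}+\mathtt{aa})^\star$, with the left alternative preferred. After five $\mathtt a$s, either alternative can still begin a successful parse. The first iteration is nevertheless settled, because the left alternative succeeds however many $\mathtt a$s follow. After four $\mathtt a$s it is not settled.

Grathwohl, Henglein and Rasmussen [3] call a parser *optimally streaming* if it never withholds a settled bit of output. They prove that greedy parsing can be made optimally streaming for every regular expression, in time $O(2^{m\log m}+mn)$. This is the central theorem of Rasmussen's dissertation [9, Paper B, Section 7], where it is also the basis of the Kleenex language [4].

Their proof stores all surviving partial parses in a *path tree*, governed by a four-part invariant. The tree is extended by an ordered closure procedure and pruned using a coverage relation computed from the determinized reverse automaton. The time bound requires a table of ordered lists of states. A further outer loop handles prefixes whose next symbol is forced. The version for transducers [4] refers back to this argument, and we know of no other proof.

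The proof below needs none of these devices. At a choice, it considers three sets of states $X\subseteq Y\subseteq Z$:

- $X$ holds the states of the alternatives rejected earlier;
- $Y$ adds those of the current left alternative;
- $Z$ also adds those of the current right alternative.

If the parse is to succeed, the remaining input must be accepted from $Z$ and not from $X$. The next bit says whether it is accepted from $Y$. We advance the three sets over the input until $Y$ has the same language as $X$ or $Z$. Then $Y$ replaces that bound, as in a binary search. Correctness, optimality and the time bound all come from this one picture.

**Outline.** Sections 2–5 fix the problem, following the definitions in [9]. Section 6 collects elementary facts about state sets. Section 7 gives the algorithm and proves the theorem. Section 8 has two examples, and Section 9 discusses earlier work. No lemma of [3, 4, 9] is assumed.

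## 2 Preliminaries

**Definition 1 (Regular expression).** Regular expressions (REs) over a finite alphabet $\Sigma$ are given by
$$E ::= \mathbf 0\mid \mathbf 1\mid a\mid E_1E_2\mid E_1+E_2\mid E_1^\star \qquad (a\in\Sigma).$$
The size $m$ of $E$ is the number of nodes in its syntax tree.

**Definition 2 (Parse trees and codes [6]).** Each parse tree spells a word and has a *code* in $\{0,1\}^\star$.

- $\mathbf 0$ has no parse tree. The REs $\mathbf 1$ and $a$ have one each, with empty code, spelling $\epsilon$ and $a$ respectively.
- A parse tree of $E_1E_2$ is a pair of parse trees of $E_1$ and $E_2$. If these have codes $c_1,c_2$, its code is $c_1c_2$.
- A parse tree of $E_1+E_2$ is a tagged parse tree of $E_1$ or of $E_2$. Its code is $0c_1$ or $1c_2$ respectively.
- A parse tree of $E_1^\star$ is a list of $k\ge0$ parse trees of $E_1$, called *iterations*. Its code is $0c_1\cdots0c_k1$.

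A compound tree spells the concatenation of the words spelled by its components.

## 3 Augmented Automata

**Definition 3 (aNFA).** An *augmented automaton* has a finite set of states, including an initial state $q^{\sf in}$ and a final state $q^{\sf fin}$. Each state has one of the following:

- no outgoing transition;
- one outgoing transition, labeled by $\epsilon$ or by a letter of $\Sigma$;
- two outgoing transitions, labeled by the bits $0$ and $1$.

States of the last kind are *choice states*. The final state is of the first kind.

For a path $\pi$, let $\mathsf{read}(\pi)$ be its sequence of letters and $\mathsf{write}(\pi)$ its sequence of bits. A path from $q^{\sf in}$ to $q^{\sf fin}$ is *accepting*. We write $\pi t$ for $\pi$ followed by the transition $t$, and $\pi0,\pi1$ for the two extensions at a choice state.

**Definition 4 (Thompson-style construction [13, 3]).** The aNFA $M_E$ is built recursively.

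- $M_{\mathbf 0}$ has distinct initial and final states and no transition. $M_a$ joins them by an $a$-transition. $M_{\mathbf 1}$ has a single state.
- $M_{E_1E_2}$ identifies the final state of $M_{E_1}$ with the initial state of $M_{E_2}$.
- $M_{E_1+E_2}$ has a new initial state that enters $M_{E_1}$ on $0$ and $M_{E_2}$ on $1$. Their final states lead on $\epsilon$ to a new final state.
- $M_{E_1^\star}$ has a new initial state leading on $\epsilon$ to a new choice state $c$. The $0$-transition of $c$ *opens* an iteration by entering $M_{E_1}$. An $\epsilon$-transition from the final state of $M_{E_1}$ to $c$ *closes* it. The $1$-transition of $c$ leads to a new final state.

Thus $M_E$ has at most $3m$ states. In the three compound cases, an accepting path decomposes uniquely into a pair, a tagged choice, or a list of accepting paths of the subautomata. By induction, accepting paths correspond bijectively to parse trees, with $\mathsf{read}$ giving the word and $\mathsf{write}$ the code.

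From now on $M$ is an arbitrary aNFA with $s$ states, and $L$ is the set of words read by its accepting paths. As in [3], we assume $L\ne\emptyset$.

## 4 Disambiguation

A path is *loop-free* if it reads a letter between any two visits to the same state. A *run* is a loop-free path starting in $q^{\sf in}$. A run that reads $k$ letters has fewer than $s(k+1)$ transitions.

**Definition 5 (Greedy parse).** For $x\in L$, the *greedy run* $g(x)$ is the accepting run reading $x$ whose bit sequence is lexicographically least. Put $P(x)=\mathsf{write}(g(x))$.

This is well defined. There are finitely many candidates, and a shortest accepting path reading $x$ is one of them. Two distinct candidates part at a choice state, so their bit sequences differ.

**Remark (Empty iterations).** Definition 5 excludes unproductive loops in the manner of [4]. Frisch and Cardelli [2] instead exclude parse trees with an iteration that spells $\epsilon$. Their convention is covered too, by applying our results to the following aNFA, which uses a flag as they do.

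Pair each state of $M_E$ with a flag, initially off. Opening an iteration turns it on, and reading a letter turns it off. Delete the closing transitions from states whose flag is on, and merge the two final states.

An empty iteration can no longer be closed. Conversely, if the flag is on at a closing transition, then this iteration or one nested in it was opened after the last letter, and is empty. So exactly the unwanted accepting paths disappear. Every cycle opens and closes some iteration, and hence now reads a letter. All remaining paths are therefore loop-free.

## 5 Optimal Streaming

**Definition 6 (Completions).** $C(w)$ is the set of words in $L$ that begin with $w$. The word $w$ is *viable* if $C(w)\ne\emptyset$.

**Definition 7 (Optimally streaming [3]).** For viable $w$, let $O(w)$ be the longest common prefix of the codes $P(x)$ with $x\in C(w)$. For other $w$, let $O(w)=O(\bar w)\sharp$, where $\bar w$ is the longest viable prefix of $w$ and $\sharp$ signals failure.

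An algorithm is *optimally streaming* if, having read $w$, it brings its total output to exactly $O(w)$ before it reads another symbol. It may halt after emitting $\sharp$.

End of input needs no separate treatment. Add a transition on a fresh letter $\dashv$ from $q^{\sf fin}$ to a new final state, and end the stream with $\dashv$. This leaves $O(w)$ unchanged for $w\in\Sigma^\star$. The word $O(w{\dashv})$ equals $P(w)$ if $w\in L$, and ends in $\sharp$ otherwise.

Time is measured on a unit-cost random-access machine, as in [3]. Words of $O(s+\log n)$ bits suffice. Letters that do not occur in $M$ are treated as a single letter, so $|\Sigma|\le s+1$.

## 6 Frontiers

For a set $S$ of states, let $\mathcal L(S)$ be the set of words read by paths from $S$ to $q^{\sf fin}$. Write $S\equiv T$ if $\mathcal L(S)=\mathcal L(T)$.

For a letter $a$, let $S\cdot a$ be the set of states reached from $S$ by paths reading $a$. Extend this to words by $S\cdot\epsilon=S$ and $S\cdot ua=(S\cdot u)\cdot a$. Both $\mathcal L$ and $S\mapsto S\cdot u$ preserve unions, hence inclusions, and
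$$v\in\mathcal L(S\cdot u)\iff uv\in\mathcal L(S). \tag{1}$$

**Definition 8 (Frontier).** A state is *resting* if it is final or has an outgoing letter transition. For a path $\pi$ from $q^{\sf in}$, the *frontier* $R(\pi)$ is the set of resting states in which some run ends that extends $\pi$ and reads no further letter.

Here a path counts as an extension of itself. If $\pi$ is not loop-free, then $R(\pi)=\emptyset$.

**Lemma 6.1 (Frontiers).** *Let $\pi$ be a path from $q^{\sf in}$, and let $x=\mathsf{read}(\pi)\,v$.*

1. *Some accepting run extends $\pi$ and reads $x$ iff $v\in\mathcal L(R(\pi))$.*
2. *If $g(x)$ extends $\pi$ and $\pi$ ends in a choice state, then $g(x)$ extends $\pi0$ iff $v\in\mathcal L(R(\pi0))$.*
3. *$R(\pi t)\subseteq R(\pi)\cdot\mathsf{read}(t)$ for each transition $t$ leaving the last state of $\pi$.*

*Proof.* For part 1, cut such a run just before its first letter transition after $\pi$, or at its end if there is none. The state at the cut belongs to $R(\pi)$, and the rest of the run reads $v$.

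Conversely, suppose $v$ is accepted from $r\in R(\pi)$. Extend $\pi$ to a run ending in $r$ without reading a letter. Append a shortest path from $r$ to $q^{\sf fin}$ reading $v$. This path is loop-free. Since $r$ is resting, it is empty or begins with a letter, so the concatenation is loop-free too.

For part 2, every extension of $\pi0$ has a smaller code than every extension of $\pi1$. Hence $g(x)$ extends $\pi0$ iff some accepting run reading $x$ does. Now apply part 1.

For part 3, if $t$ reads no letter, the inclusion is immediate from Definition 8. Suppose $t$ reads $a$ and leaves the state $q$. Then $R(\pi t)\subseteq\{q\}\cdot a$. Moreover $q\in R(\pi)$, unless $\pi$ is not a run, in which case $R(\pi t)=\emptyset$. ∎

**Lemma 6.2 (Tables).** *After preprocessing in time $2^{O(s)}$, each of the following takes constant time: computing $S\cup T$ or $S\cdot a$, testing $S\equiv T$, extending a run by a transition, and computing the frontier of a run or of such an extension.*

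*Proof.* Store sets as $s$-bit words, and tabulate the first two operations directly.

For $\equiv$, use the standard equivalence test for deterministic automata. Form the graph on the $4^s$ pairs of sets, with edges $(S,T)\to(S\cdot a,T\cdot a)$. Mark the pairs in which exactly one component accepts $\epsilon$. By (1), $S\not\equiv T$ iff a marked pair is reachable from $(S,T)$. One backward search finds all such pairs.

Represent a path by its last state $q$ and the set $V$ of states visited earlier since its last letter (or since its start). A letter transition resets $V$ to $\emptyset$, and any other transition adds $q$ to $V$. For a run or a one-step extension of a run, the frontier is empty if $q\in V$. Otherwise it consists of the resting states reachable from $q$ without reading a letter or visiting $V$, since a shortest such path repeats no state. Tabulate it by one graph search for each of the $s2^s$ pairs $(q,V)$. ∎

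## 7 Algorithm

Let $a_1a_2\cdots$ be the input, and let $w$ always denote the part read so far. The input is accessed through a procedure $\mathrm{Sym}(k)$, which reads symbols one at a time while $|w|<k$ and then returns $a_k$ from a buffer.

The procedure also maintains the set $\{q^{\sf in}\}\cdot w$. As soon as this set is equivalent to $\emptyset$, it emits $\sharp$ and halts the algorithm. By (1), this happens exactly when $w$ ceases to be viable. So $w$ is viable at all other times.

The parser keeps a run $\pi$, the number $i$ of letters on $\pi$, and a set $D$ of states coming from rejected alternatives. We allow $i>|w|$, so the run may get ahead of the input.

**Algorithm 1.**

```
 1  π ← the empty path at q_in;  i ← 0;  D ← ∅
 2  while π does not end in q_fin do
 3      if the last state of π has a single outgoing transition t then
 4          π ← πt;  D ← D·read(t);  i ← i + |read(t)|
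 5      else
 6          (X, Y, Z) ← (D, D ∪ R(π0), D ∪ R(π));  j ← i
 7          while X ≢ Y and Y ≢ Z do
 8              a ← Sym(j+1);  (X, Y, Z) ← (X·a, Y·a, Z·a);  j ← j+1
 9          if X ≡ Y then  emit 1;  D ← D ∪ R(π0);  π ← π1
10          else           emit 0;  π ← π0
11  Sym(i+1)          // from here on, input is only checked for viability
```

The bits emitted so far are always $\mathsf{write}(\pi)$. We call one execution of lines 6–8 a *scan*. During a scan, with $u=a_{i+1}\cdots a_j$, we have
$$X=D\cdot u,\qquad Y=X\cup R(\pi0)\cdot u,\qquad Z=X\cup R(\pi)\cdot u. \tag{2}$$
Lemma 6.1(3) gives $X\subseteq Y\subseteq Z$.

**Definition 9 (Invariant).** The *invariant* states that for every $x\in C(w)$,

- (i) $g(x)$ extends $\pi$, and
- (ii) the suffix of $x$ after its first $i$ letters is not in $\mathcal L(D)$.

**Lemma 7.1 (Next bit).** *Suppose the invariant holds during a scan. Then every $x\in C(w)$ has the form $\mathsf{read}(\pi)\,uv$ with $v\in\mathcal L(Z)\setminus\mathcal L(X)$. The run $g(x)$ extends $\pi0$ if $v\in\mathcal L(Y)$, and $\pi1$ otherwise.*

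*Proof.* By (i), $x$ begins with $\mathsf{read}(\pi)$. It continues with $u$, because the letters of $u$ were taken from $w$ at those positions.

Now use (1) and (2). Condition (ii) gives $v\notin\mathcal L(X)$. Condition (i) and Lemma 6.1(1) give $v\in\mathcal L(Z)$. Since $v\notin\mathcal L(X)$, we have $v\in\mathcal L(Y)$ iff $uv\in\mathcal L(R(\pi0))$. Lemma 6.1(2) completes the proof. ∎

**Lemma 7.2 (Maintenance).** *The invariant holds throughout the execution.*

*Proof.* It holds after line 1, and reading a symbol only shrinks $C(w)$.

Suppose $\pi$ does not end in $q^{\sf fin}$. Then $g(x)$ properly extends $\pi$ for each $x\in C(w)$. As $C(w)\neq\emptyset$, the last state of $\pi$ has an outgoing transition, so line 6 is reached only at a choice state.

In line 4, every $g(x)$ must take $t$, and (ii) is preserved by (1).

In line 9 we have $X\equiv Y$, so each $v$ in Lemma 7.1 lies outside $\mathcal L(Y)$. Hence $g(x)$ extends $\pi1$ and $uv\notin\mathcal L(D\cup R(\pi0))$, as required.

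In line 10 we have $Y\equiv Z$, so each $v$ lies in $\mathcal L(Y)$. Hence $g(x)$ extends $\pi0$, while $D$ and $i$ are unchanged. ∎

**Theorem 7.3 (Optimality).** *Whenever Algorithm 1 has read $w$ and is about to read another symbol, its total output is $O(w)$.*

*Proof.* By (i), the output $\mathsf{write}(\pi)$ is a prefix of $P(x)$ for all $x\in C(w)$. We show that no longer word is.

If the read comes from line 11, then $g(x)=\pi$ for every $x\in C(w)$, and we are done.

Otherwise it comes from line 8, so $\mathcal L(X)\subsetneq\mathcal L(Y)\subsetneq\mathcal L(Z)$. Choose
$$v_0\in\mathcal L(Y)\setminus\mathcal L(X),\qquad v_1\in\mathcal L(Z)\setminus\mathcal L(Y),$$
and put $y_b=\mathsf{read}(\pi)\,uv_b$ for $b=0,1$. By (1) and (2), $uv_b\in\mathcal L(R(\pi))$. So $y_b\in L$ by Lemma 6.1(1).

Both $w$ and $\mathsf{read}(\pi)\,u$ are prefixes of any word in $C(w)$. The second has length $j$, and $|w|\le j$ because $\mathrm{Sym}(j+1)$ is still reading. Thus $w$ is a prefix of $\mathsf{read}(\pi)\,u$, and $y_0,y_1\in C(w)$.

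By Lemma 7.1, $P(y_0)$ continues $\mathsf{write}(\pi)$ with $0$, and $P(y_1)$ continues it with $1$. ∎

**Theorem 7.4 (Running time).** *On an input of length $n$, Algorithm 1 halts or asks for symbol $n+1$ within time $2^{O(s)}+O(sn)$, including preprocessing.*

*Proof.* Let $x=x_1\cdots x_N$ be a shortest completion of the longest viable prefix of the input. A shortest path from any state to $q^{\sf fin}$ has fewer than $s$ transitions, so $N\le n+s$.

We have $x\in C(w)$ throughout, so $\pi$ is always a prefix of $g(x)$. Each round of the outer loop lengthens $\pi$, so there are at most $s(N+1)$ rounds. Moreover, the letters used in lines 4 and 8 are those of $x$, and $j\le N$ in line 7.

To count the rounds of the inner loop, fix a position $k$ with $0\le k\le N$. As long as $i\le k$, define
$$X_k=D\cdot x_{i+1}\cdots x_k,\qquad Z_k=(D\cup R(\pi))\cdot x_{i+1}\cdots x_k .$$

The set $X_k$ never loses an element: lines 4 and 10 leave it unchanged, and line 9 only enlarges $D$. The set $Z_k$ never gains an element. This follows from Lemma 6.1(3), which also shows that the states added to $D$ in line 9 were already in $R(\pi)$.

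Suppose a scan passes the test in line 7 with $j=k$. By (2), at that moment
$$X_k\subsetneq Y\subsetneq Z_k .$$
When this scan ends, either line 9 changes $X_k$ to this set $Y$, or line 10 changes $Z_k$ to it. In both cases $|Z_k\setminus X_k|$ strictly decreases. This number is at most $s$ initially and is positive whenever the test is passed. So at most $s$ scans pass the test with $j=k$.

Summing over $k$, the inner loop has at most $s(N+1)$ rounds in total. By Lemma 6.2, each line costs constant time, as does each symbol read. The total is $2^{O(s)}+O(s(n+s))=2^{O(s)}+O(sn)$. ∎

**Corollary 7.5 (Optimally streaming greedy parsing).** *For every RE of size $m$ with nonempty language, optimally streaming greedy parsing of an input of length $n$ takes time $2^{O(m)}+O(mn)$. In particular, it takes time $O(2^{m\log m}+mn)$.*

*Proof.* Run Algorithm 1 on $M_E$, or on the automaton of the remark in Section 4. Both have $s=O(m)$ states. After each viable prefix $w$, the algorithm asks for another symbol by Theorem 7.4, and its output is then $O(w)$ by Theorem 7.3. At the first prefix that is not viable, $\mathrm{Sym}$ appends $\sharp$ and halts, as Definition 7 requires. Theorem 7.4 gives the time bound. ∎

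Besides its tables, the parser needs only a constant number of machine words and the input symbols read beyond position $i$. Both theorems hold for arbitrary aNFAs, so they also cover the oracle machines of Kleenex [4].

## 8 Example

For $(\mathtt{aaa}+\mathtt{aa})^\star$ on a stream of $\mathtt a$s, the set $D$ stays empty. At the first choice, that of the star, $\mathcal L(Y)$ and $\mathcal L(Z)$ differ only in $\epsilon$. They agree after one letter, and $0$ is emitted.

The next choice is that of the sum, still with $i=0$. The table lists the lengths of the words in each language during this scan.

| $j$ | $\mathcal L(Y)$ | $\mathcal L(Z)$ |
|---|---|---|
| 0 | $3,5,6,\dots$ | $2,3,4,\dots$ |
| 1 | $2,4,5,\dots$ | $1,2,3,\dots$ |
| 2 | $1,3,4,\dots$ | all |
| 3 | $0,2,3,\dots$ | all |
| 4 | $1,2,3,\dots$ | all |
| 5 | all | all |

So the fifth letter releases a $0$. The run advances to $i=3$, where the star is resolved from the buffer, and another $0$ follows at once. These are the commit points found in [3].

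**The role of $D$.** Consider $(\mathtt a^\star\mathtt b+\mathtt a)^\star{\dashv}$ on the input $\mathtt a^n{\dashv}$. The first scan for the sum must reach $\dashv$ before it can reject the left alternative. From then on, as the run crosses the $\mathtt a$s, the language of $D$ is $\mathtt a^\star\mathtt b(\mathtt a+\mathtt b)^\star{\dashv}$. Every later scan for the sum therefore starts with $X\equiv Y$ and stops immediately. Without $D$, each would run to the end of the input, for a quadratic total.

## 9 Related and Future Work

The problem, the automaton model and the theorem are due to Grathwohl, Henglein and Rasmussen [3, 9]. Their coverage test also compares languages of state sets. Some such comparison is unavoidable: for $E_1+E_2$, the word $O(\epsilon)$ begins with $0$ iff the language of $E_1$ contains that of $E_2$, and this inclusion problem is PSPACE-complete [12]. The reduction is a variant of the one given for coverage in [3].

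Several ingredients of Algorithm 1 are also known.

- Taking the left branch exactly when it can accept the remaining input is the rule of Kearns [5] and of Frisch and Cardelli [2], who evaluate it with a backward pass.
- Resolving one choice at a time by simulating its alternatives on the lookahead is the strategy of adaptive LL(\*) parsing [8]. Ostrand, Paull and Weyuker [7] treat regular grammars with bounded lookahead.
- Reps [10] records failures to avoid quadratic rescanning in tokenization.
- Accompanying a run by the states of lexicographically smaller runs, as $D$ does, is a standard device for disambiguating automata and transducers; see for example [11].

Recently, Dalirrooyfard and Ye [1] obtained earliest output for longest-match tokenization, in linear time for a fixed expression. They avoid rescanning with a queue that answers transition queries on the buffered input.

What we believe to be new is the stopping rule on three nested sets, together with the observation that the same two strict inclusions prove optimality and pay for all rescanning.

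Path trees remain useful for other results of [9], which we have not reproved: the table-free $O(mn)$ simulation of cover-free transducers, and the compilation to streaming string transducers. It would be interesting to know whether the single-path method can match the first of these.
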